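\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title{Completeness and Incompleteness of Squared Eigenfunctions for the Sasa-Satsuma Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known closure relation for the squared eigenfunctions of the Sasa-Satsuma equation requires the inverse transmission coefficient $a(\zeta)$ to have finitely many simple zeros, none of them real. In this article completeness is decided for every integrable potential. It is proved that the squared eigenfunctions are complete in $L^2$ if and only if $a$ has no singular inner factor. For potentials that are also square integrable, this means that the first trace formula holds. Under this condition an explicit closure relation is derived. It converges in $L^2$ and allows infinitely many eigenvalues, arbitrary multiplicities and real zeros of any order. When the condition fails, the closed span of the squared eigenfunctions has infinite codimension. The expansion is stable if and only if $a$ has no real zero. Completeness holds whenever the potential is integrable with the weight $\exp(c|x|^{1/2})$. For each $\beta<1/2$, however, it fails for a Schwartz potential which is $O(\exp(-|x|^\beta))$ and has no eigenvalues. The same results hold for the Manakov equations and for the scalar and matrix focusing NLS equations.
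\end{abstract}

\maketitle

\section{Introduction}

Perturbations of a solution of an integrable equation are analyzed by expanding them in products of Jost functions and adjoint Jost functions. These products, the squared eigenfunctions, replace the plane waves of a linear equation \cite{AKNS}. Soliton perturbation theory \cite{YangBook} and recent proofs of multi-soliton stability \cite{LingSu} rely on the fact that every perturbation has such an expansion, that is, on a closure relation.

The first closure relation for the Zakharov-Shabat problem is due to Kaup \cite{Kaup}. Two general techniques have been developed since. One is contour integration of a Green's function. It was used by Gerdjikov and Khristov \cite{GK}, was extended to multi-component systems \cite{Gerdjikov86,Gerdjikov06}, and has recently been applied with constant boundary conditions \cite{GI}. The other is to compute variations of the scattering data and to invert them through the Riemann-Hilbert problem. In this way Yang and Kaup \cite{YK} found the squared eigenfunctions of the Sasa-Satsuma equation \cite{SS} and their closure relation (see also \cite{KY}). For decaying potentials, all the completeness results of this kind that we know assume that the inverse transmission coefficient $a(\zeta)$ has finitely many zeros, usually simple, and none on the real axis.

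These assumptions do not follow from smoothness and decay. Real zeros (spectral singularities) occur whenever an eigenvalue is born from the continuous spectrum, and a Schwartz potential can have infinitely many eigenvalues \cite{Zhou}. Inverse scattering has been adapted to such potentials by adding a large circle to the contour \cite{Zhou,Liu}. But the products of Jost functions on that circle grow exponentially, so this device does not tell whether the bounded and localized squared eigenfunctions are complete.

In this paper we answer this question for all potentials in $L^1$. There are three cases.
\begin{enumerate}
\item If $a$ has no real zero, the squared eigenfunctions are complete and the expansion is stable. This case contains the relation of \cite{YK}.
\item If $a$ has real zeros but no singular inner factor, they are still complete. The closure relation holds with an explicit convergence factor, but the expansion is unstable.
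\item If $a$ has a singular inner factor, they are incomplete, with infinite codimension. No other choice of bounded or localized squared eigenfunctions repairs this.
\end{enumerate}
The third case occurs for Schwartz potentials. Thus the closure relation cannot be extended to all rapidly decaying potentials by any method of summation.

Several ideas below are borrowed. The Green's function is of the type used in \cite{GK,Gerdjikov86}. Singular inner factors are a classical obstruction to completeness of the root vectors of dissipative operators \cite{NF}, and they enter Naboko's theory of more general non-self-adjoint operators (see \cite{KR}). Truncating outer functions and Blaschke products is a standard Hardy-space device. The exponent $1/2$ and the quasi-analyticity argument in Sec.~\ref{sec:decay} come from Pavlov's work on Schr\"odinger operators \cite{Pavlov}. Our proofs use no functional model. The new steps are an $L^2$ estimate for the error caused by the convergence factor, and a divisibility property of the variation $\delta a$ along squared eigenfunctions.

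\section{The Scattering Problem}

The Sasa-Satsuma equation $u_t+u_{xxx}+6|u|^2u_x+3u(|u|^2)_x=0$ has the spectral problem
\be\label{spec}
Y_x=U(\zeta)Y,\qquad U(\zeta)=-i\zeta\Lambda+Q,\qquad
\Lambda=\begin{pmatrix}I_n&0\\0&-I_m\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},
\ee
with $n=2$, $m=1$ and $q=(u,u^*)^T$. Here $*$ is complex conjugation and $\dagger$ is Hermitian conjugation. We work with an arbitrary $n\times m$ matrix $q\in L^1(\R)$, and impose the Sasa-Satsuma symmetry in Sec.~\ref{sec:SS}.

For a matrix $X$, let $|X|$ be its Frobenius norm, and let $X^d$ and $X^o$ be its block-diagonal and block-off-diagonal parts. Let $\cH$ be the complex Hilbert space of block-off-diagonal matrix functions in $L^2(\R)$, with norm $\|\cdot\|$, and put $\langle F,G\rangle=\int\tr(FG)\,dx$. Constants $C$ may depend on $Q$. The letter $\xi$ is always real.

Put $E=e^{-i\zeta\Lambda x}$. For real $\zeta$, let $\Phi$ and $\Psi$ solve (\ref{spec}) and behave like $E$ at $-\infty$ and $+\infty$ respectively, and write $\Phi=\Psi S$. These three matrices are unitary and continuous in $\xi$, and $\det S=1$. An overbar denotes the inverse matrix. We write $\Phi_{1,2},\Psi_{1,2}$ for block columns, $\bar\Phi_{1,2},\bar\Psi_{1,2}$ for block rows, and $S_{ij},\bar S_{ij}$ for blocks. The two blocks $\alpha_1,\alpha_2$ of $e^{i\zeta x}\Phi_1$ satisfy
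\be\label{volt}
\alpha_1=I_n+\int_{-\infty}^xq\,\alpha_2\,dy,\qquad
\alpha_2=-\int_{-\infty}^xe^{2i\zeta(x-y)}q^\dagger\alpha_1\,dy .
\ee
These equations and their analogues give the following standard properties of
\be\label{four}
e^{i\zeta x}\Phi_1,\qquad e^{-i\zeta x}\Psi_2,\qquad e^{-i\zeta x}\bar\Psi_1,\qquad e^{i\zeta x}\bar\Phi_2 .
\ee
\begin{itemize}
\item[(J1)] They are analytic in the upper half plane $\Cp$. For $x\in\R$ and $\operatorname{Im}\zeta\ge0$ they are bounded, continuous and of full rank. As $|\zeta|\to\infty$ they tend, uniformly in $x$, to their values for $Q=0$.
\item[(J2)] For $\operatorname{Im}\zeta\ge\eta>0$, the block of each which vanishes for $Q=0$ is bounded by $C\kappa(x)$, where $\kappa(x)=\int e^{-2\eta|x-y|}|Q(y)|\,dy$. This $\kappa$ lies in $L^1\cap L^\infty$ and tends to zero as $|x|\to\infty$.
\end{itemize}
Thus $S_{11}=\bar\Psi_1\Phi_1$ and $\bar S_{22}=\bar\Phi_2\Psi_2$ are bounded and analytic in $\Cp$, while $\bar\Psi_1\Psi_2=0$ and $\bar\Phi_2\Phi_1=0$. Jacobi's identity for complementary minors allows us to define
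\be
a(\zeta)=\det S_{11}=\det\bar S_{22}.
\ee
It satisfies $|a|\le1$, and $a\to1$ at infinity. For the Sasa-Satsuma equation $a$ is the coefficient $\bar s_{33}$ of \cite{YK}. Where $a\ne0$, the matrices
\be\label{Pi}
\Pi=\Psi_2\bar S_{22}^{-1}\bar\Phi_2,\qquad \Pi'=\Phi_1S_{11}^{-1}\bar\Psi_1
\ee
are complementary projections, as one sees by applying them to the basis $[\Phi_1,\Psi_2]$.

We use standard facts about the Hardy spaces $H^2$ and $H^\infty$ of $\Cp$ \cite[Ch.~II]{Garnett}. In particular, a function in one of these spaces belongs to the other if its boundary values lie in the corresponding Lebesgue space. Also, $\log|a|$ is locally integrable on $\R$, and $a$ has the unique factorization
\be\label{fact}
a=B\,\theta\,a_{\rm o},\qquad
B=\prod_j\Big(\frac{\zeta-\zeta_j}{\zeta-\zeta_j^*}\Big)^{k_j},\qquad
\theta=\exp\Big(i\int\frac{d\nu(s)}{s-\zeta}\Big).
\ee
The $\zeta_j$ are the zeros of $a$ in $\Cp$ (the eigenvalues), with multiplicities $k_j$. They form a bounded set, and $\sum k_j\operatorname{Im}\zeta_j<\infty$. The factor $a_{\rm o}$ is outer, which means that $\log|a_{\rm o}|$ is the Poisson integral of $\log|a|$. The measure $\nu\ge0$ is finite and is carried by the real zeros of $a$, a compact null set. No exponential factor appears, because $a\to1$. We call $\theta$ the \emph{singular inner factor}. It is absent ($\theta=1$) exactly when $\nu=0$.

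The measure $\nu$ has a simple meaning when $q\in L^1\cap L^2$. Take $\zeta=i\eta$ in (\ref{volt}) and let $\eta\to\infty$. Then $\alpha_1\to I_n$ uniformly, so $2\eta\alpha_2\to-q^\dagger$ in $L^2$ and $2\eta(S_{11}-I_n)\to-\int qq^\dagger dx$. Comparing the resulting limit of $-\eta\log|a(i\eta)|$ with (\ref{fact}), we get
\be\label{trace}
\frac12\int|q|^2dx=2\sum_jk_j\operatorname{Im}\zeta_j+\frac1\pi\int\log\frac1{|a(\xi)|}\,d\xi+\nu(\R).
\ee
So $\theta=1$ if and only if the solitons and the radiation account for all the mass, as in the usual first trace formula.

We also need a substitute for Plancherel's theorem. For $F\in\cH$ put $\hat F(\xi)=\int E^{-1}FE\,dx$, so that $\|\hat F\|_2=\sqrt\pi\|F\|$. The unitary matrix $A=E^{-1}\Phi$ satisfies $|A_x|=|Q|$. With $g(y,\xi)=\int_{x_1}^yE^{-1}FE\,dx$, integration by parts gives
\[
\int_{x_1}^{x_2}\bar\Phi F\Phi\,dx=A^{-1}gA\big|_{y=x_2}-\int_{x_1}^{x_2}\big[(A^{-1})_y\,gA+A^{-1}gA_y\big]dy .
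\]
Since $\|g(y,\cdot)\|_2\le\sqrt\pi\|F\|$, Minkowski's inequality yields
\be\label{planch}
\Big\|\int_{x_1}^{x_2}\bar\Phi F\Phi\,dx\Big\|_{L^2(d\xi)}\le C\|F\|
\ee
uniformly in $x_1,x_2$. The transform over the whole line is then defined on $\cH$ by continuity. If $F$ is supported in $x\le-k$, we may take $x_2=-k$ and obtain
\be\label{far}
\Big\|\int\bar\Phi F\Phi\,dx-\hat F\Big\|_{L^2(d\xi)}\le C\|F\|\int_{-\infty}^{-k}|Q|\,dx .
\ee
Both estimates hold for $\Psi$ as well, with the half-line $x\ge k$ in the second.

\section{Squared eigenfunctions and their closure relation}

We first describe the continuous and discrete states and construct a Green's function. Then we treat the cases $\theta=1$ and $\theta\ne1$, and the stability of the expansion. The Sasa-Satsuma reduction is made at the end of the section.

\subsection{Continuous and discrete squared eigenfunctions}

A \emph{wave packet} of squared eigenfunctions is a function
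\be\label{packet}
\int[\Lambda,\Phi\,c(\xi)\,\bar\Phi]\,d\xi ,
\ee
where $c$ is a square matrix function in $L^2$. By duality from (\ref{planch}), it lies in $\cH$ and has norm at most $C\|c\|_2$. This definition admits every product of a Jost function and an adjoint Jost function. The \emph{standard} packets are those with integrand $[\Lambda,\Phi_1c\,\bar\Phi_2]$, where $c$ is $n\times m$.

A \emph{root function} at $\mu\in\mathbb C$ is a function $[\Lambda,N_0]$, where $N_0,\dots,N_p$ are bounded, $N_l^o\in\cH$, and
\be\label{chain}
\partial_xN_l=[U(\mu),N_l]-i[\Lambda,N_{l+1}],\qquad N_{p+1}=0 .
\ee
The \emph{standard} discrete states at an eigenvalue $\zeta_j$ are
\be\label{disc}
\Res_{\zeta=\zeta_j}[\Lambda,K],\qquad K=\Phi_1S_{11}^{-1}c(\zeta)\bar S_{22}^{-1}\bar\Phi_2 ,
\ee
with $c$ analytic near $\zeta_j$. Only $2k_j$ Taylor coefficients of $c$ matter, so these states form a finite-dimensional space.

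The states (\ref{disc}) are root functions. Indeed, $N_l=\Res\,(\zeta-\zeta_j)^lK$ satisfies (\ref{chain}) with $\mu=\zeta_j$, and it remains to check the bounds. Write the residues as integrals over a small circle. On this circle $K$ decays exponentially as $x\to-\infty$. By the rank statement in (J1), there is a solution $X$ of $X_x=[U(\zeta),X]$, analytic near $\zeta_j$, with $\bar\Psi_1X\Psi_2=c$. Then
\[
K=\Pi'X\Pi=X-\Pi X\Pi-\Pi'X\Pi'-\Pi X\Pi' .
\]
The term $X$ has no residue. The other three have the forms $\Psi_2c_1\bar\Phi_2$, $\Phi_1c_2\bar\Psi_1$ and $\Psi_2c_3\bar\Psi_1$, with $c_i$ independent of $x$. The first two are bounded and have off-diagonal parts $O(\kappa)$, and the third decays exponentially as $x\to+\infty$. This proves the claim.

Let $\mathcal S\subset\cH$ be the closed span of the standard packets, the standard discrete states and their Hermitian conjugates. Let $\mathcal S_{\max}$ be the closed span of all wave packets and all root functions. Hermitian conjugation maps packets to packets, and root functions at $\mu$ to root functions at $\mu^*$. Hence $\mathcal S\subset\mathcal S_{\max}$. We say that the squared eigenfunctions are \emph{complete} if $\mathcal S=\cH$.

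\subsection{Adjoint squared eigenfunctions and the Green's function}

For $F\in\cH$ of compact support, define
\be\label{KF}
\mathcal BF(\zeta)=\int\bar\Psi_1F\Psi_2\,dx,\qquad
r_F=-S_{11}^{-1}(\mathcal BF)\bar S_{22}^{-1},\qquad
K_F=\Phi_1r_F\bar\Phi_2 .
\ee
The entries of $\mathcal BF$ are the pairings of $F$ with the adjoint squared eigenfunctions. When $F=\delta Q$, the matrix $r_F$ is the variation of the reflection coefficient $\bar S_{12}\bar S_{22}^{-1}$. By (\ref{planch}), $\mathcal B$ extends to a bounded map from $\cH$ to $L^2(d\xi)$.

Let $Y(x,y)$ solve (\ref{spec}) with $Y(y,y)=I$, and put
\[
\tilde F=Y(x,y)F(y)Y(y,x),\qquad V_F=\int_{-\infty}^x\tilde F\,dy,\qquad M_F=V_F+K_F .
\]
Then $V_F$ is entire in $\zeta$, and both $V_F$ and $M_F$ solve
\be\label{inhom}
M_x=[U(\zeta),M]+F .
\ee
On the real line $V_F=\Phi\big(\int_{-\infty}^x\bar\Phi F\Phi\,dy\big)\bar\Phi$, so
\be\label{Vb}
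V_{F^\dagger}=V_F^\dagger,\qquad \sup_x\|V_F(x,\cdot)\|_{L^2(d\xi)}\le C\|F\| .
\ee
Since $K_F=-\int\Pi'\tilde F\Pi\,dy$, with the projections evaluated at $x$, we have
\be\label{green}
M_F=\int_{-\infty}^x\big(\Pi\tilde F\Pi+\Pi'\tilde F\Pi'+\Pi\tilde F\Pi'\big)dy-\int_x^\infty\Pi'\tilde F\Pi\,dy .
\ee
Each kernel here is a product of the functions (\ref{four}). For instance,
\[
\Pi\tilde F\Pi'=\Psi_2(x)\,\bar S_{22}^{-1}\,(\bar\Phi_2F\Phi_1)(y)\,S_{11}^{-1}\,\bar\Psi_1(x).
\]
On their ranges of integration, the last two kernels in (\ref{green}) are bounded by $C|a|^{-2}e^{-2|x-y|\operatorname{Im}\zeta}|F(y)|$. The first two are bounded by $C|a|^{-2}|F(y)|$. For $\operatorname{Im}\zeta\ge\eta$ they gain a factor $\kappa(y)$ by (J2), because $F$ is off-diagonal, and their off-diagonal parts gain a further factor $\kappa(x)$.

As $|\zeta|\to\infty$, (J1) shows that the first two kernels are $o(1)|F(y)|$. The last two differ by $o(1)|F(y)|$ from $e^{2i\zeta|x-y|}$ times a block of $F(y)$, to which the Riemann-Lebesgue lemma applies. We have obtained two properties.
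\begin{itemize}
\item[(G1)] If $F$ has compact support, $a^2M_F$ is analytic in $\Cp$, and is bounded and continuous for $x\in\R$, $\operatorname{Im}\zeta\ge0$. For each $x$ it tends to zero as $|\zeta|\to\infty$.
\item[(G2)] If $\zeta\in\Cp$ and $a(\zeta)\ne0$, then $\|M_F\|_\infty+\|M_F^o\|\le C(\zeta)\|F\|$, with $C(\zeta)$ locally bounded. Thus (\ref{green}) defines a solution of (\ref{inhom}) for every $F\in\cH$.
\end{itemize}

\subsection{The closure relation}

For $0<\epsilon<1$, introduce the convergence factor $\omega_\epsilon=(B_\epsilon\chi_\epsilon)^2$, where
\be\label{omega}
B_\epsilon=\prod_{\operatorname{Im}\zeta_j\le\epsilon}\Big(\frac{\zeta-\zeta_j}{\zeta-\zeta_j^*}\Big)^{k_j},\qquad
\chi_\epsilon=\exp\Big(\frac1{\pi i}\int\frac{\log\min(1,|a(\xi)|/\epsilon)}{\xi-\zeta}\,d\xi\Big).
\ee
The logarithm is integrable and has compact support. Therefore $|\omega_\epsilon|\le1$, $\omega_\epsilon=1+O(1/\zeta)$ at infinity, and $\omega_\epsilon-1\in H^2$. The function $\chi_\epsilon$ is outer, with boundary modulus $\min(1,|a|/\epsilon)$. Hence $|\chi_\epsilon/a_{\rm o}|\le1/\epsilon$ in $\Cp$, and $|\omega_\epsilon/a^2|\le\epsilon^{-2}$ on $\R$.

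If $a(\xi)\neq0$, then for small $\epsilon$ the zeros of $B_\epsilon$ and the support of the logarithm stay away from $\xi$. It follows that $\omega_\epsilon(\xi)\to1$ as $\epsilon\to0$. This holds for almost every $\xi$.

Define
\be\label{Tdef}
\mathcal I_\epsilon\{g\}=-\frac1\pi\int_{-\infty}^\infty\omega_\epsilon\,g\,d\xi+2i\sum_{\operatorname{Im}\zeta_j>\epsilon}\Res_{\zeta=\zeta_j}\omega_\epsilon\,g,
\qquad
T_\epsilon F=\tfrac12\,\mathcal I_\epsilon\big\{[\Lambda,K_F]\big\}.
\ee
In $T_\epsilon F$ the integral is a standard packet, with coefficient of norm at most $C\epsilon^{-2}\|F\|$. The sum is finite and its terms are standard discrete states. They do not change if $K_F$ is replaced by $M_F$, so by (G2) they depend continuously on $F$. Thus $T_\epsilon$ extends to a bounded operator from $\cH$ into $\mathcal S$.

Now assume that $\theta=1$. Let $F$ have compact support, let $G\in\cH$ be smooth with compact support, and put $g(\zeta)=\langle G,[\Lambda,M_F]\rangle$. By (\ref{inhom}), (G1) and dominated convergence,
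\[
i\zeta g(\zeta)=\langle G,F\rangle+\langle G_x,M_F\rangle+\langle G,[Q,M_F]\rangle\;\longrightarrow\;\langle G,F\rangle
\qquad(|\zeta|\to\infty,\ \operatorname{Im}\zeta\ge0).
\]
Since $\theta=1$, we have
\[
\omega_\epsilon g=(B/B_\epsilon)^{-2}\,(\chi_\epsilon/a_{\rm o})^2\,a^2g .
\]
This is a bounded analytic function divided by a finite Blaschke product. So the residue theorem applies to it on a large half-disc (raise the diameter slightly and pass to the limit by dominated convergence). The semicircle contributes $\pi\langle G,F\rangle+o(1)$. Writing $M_F=V_F+K_F$ on the real line, we obtain
\be\label{half}
\tfrac12\langle G,F\rangle=\langle G,T_\epsilon F\rangle-\frac1{2\pi}\lim_{L\to\infty}\int_{-L}^L\omega_\epsilon\langle G,[\Lambda,V_F]\rangle\,d\xi .
\ee
Apply this to $F^\dagger$ and $G^\dagger$, take complex conjugates, and add the result to (\ref{half}). By (\ref{Vb}),
\be\label{error}
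F-T_\epsilon F-(T_\epsilon F^\dagger)^\dagger=\mathcal R_\epsilon F,\qquad
\mathcal R_\epsilon F=-\frac1{2\pi}\int(\omega_\epsilon-\omega_\epsilon^*)[\Lambda,V_F]\,d\xi .
\ee
The last integral converges absolutely for each $x$.

It remains to estimate $\mathcal R_\epsilon F$ in $L^2$. By Duhamel's formula $V_F=V^0+V^1$, where
\[
V^0=\int_{-\infty}^xE(x-y)F(y)E(y-x)\,dy,\qquad
V^1=\int_{-\infty}^xE(x-y)[Q,V_F](y)E(y-x)\,dy .
\]
Consider the block $V^0_{12}=\int_{-\infty}^xe^{-2i\xi(x-y)}F_{12}(y)\,dy$. As a function of $\xi$ it lies in the Hardy space of the lower half plane, as does $\omega_\epsilon^*-1$. The same integral taken over $y>x$ lies in $H^2$, as does $\omega_\epsilon-1$. The product of two functions from the same one of these spaces has integral zero. Therefore
\[
\int(\omega_\epsilon-\omega_\epsilon^*)V^0_{12}\,d\xi=\int(\omega_\epsilon-1)e^{-2i\xi x}\hat F_{12}\,d\xi ,
\qquad
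\int(\omega_\epsilon-\omega_\epsilon^*)V^0_{21}\,d\xi=-\int(\omega_\epsilon^*-1)e^{2i\xi x}\hat F_{21}\,d\xi ,
\]
the second identity being proved in the same way. These are ordinary Fourier multipliers. For $V^1$ we integrate over $\xi$ first. At fixed $y$ the result is a Fourier transform in $x-y$, restricted to $x>y$. Plancherel's theorem and Minkowski's inequality now give
\be\label{Rest}
\|\mathcal R_\epsilon F\|\le C\|(\omega_\epsilon-1)\hat F\|_2+C\int|Q(y)|\,\|(\omega_\epsilon-1)V_F(y,\cdot)\|_2\,dy .
\ee
By (\ref{Vb}), the right side is at most $C\|F\|$ uniformly in $\epsilon$, and it tends to zero by dominated convergence. Compactly supported $F$ are dense in $\cH$, so we have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $q\in L^1$, and suppose that $a$ has no singular inner factor. Then for every $F\in\cH$,}
\be\label{closure}
F=\lim_{\epsilon\to0}\big[T_\epsilon F+(T_\epsilon F^\dagger)^\dagger\big]\quad\text{in }L^2 .
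\ee
\emph{In particular $\mathcal S=\cH$. If $a$ has no real zero, then $\omega_\epsilon\equiv1$ for small $\epsilon$, and (\ref{closure}) holds without the limit.}

\subsection{Failure of completeness}\label{sec:fail}

Now assume that $\theta\ne1$. The obstruction comes from the function
\be
w_F(\zeta)=\langle W(\cdot,\zeta),F\rangle,\qquad W=a\Pi=\Psi_2\adj(\bar S_{22})\bar\Phi_2 ,
\ee
where $\adj$ is the adjugate matrix (equal to $1$ when $m=1$). For $F=\delta Q$, this function is $-\delta a$.

The matrix $W$ is bounded and solves $W_x=[U(\zeta),W]$. For $\zeta\in\Cp$, (J2) and the identity $\bar S_{22}=\bar\Phi_2\Psi_2$ show that
\[
W^o(\cdot,\zeta)\in\cH,\qquad W\to a\Pi_0\ \text{ as }x\to\pm\infty,\qquad \Pi_0=\operatorname{diag}(0,I_m).
\]
On the real line $W=\Phi c\bar\Phi$ with $c$ bounded. If $F$ has compact support, $w_F$ is therefore bounded and analytic, and $\|w_F\|_2\le C\|F\|$ by (\ref{planch}). Hence $F\mapsto w_F$ is a bounded map from $\cH$ to $H^2$.

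It is convenient to calculate modulo $\theta$. Write $g\equiv0$ if $g=\varrho\,\theta h$ with $\varrho$ rational and $h\in H^2$. Such functions form a vector space over the field of rational functions, and this space contains $a$. Rational functions have no singular inner factor. So for $g\in H^2$, the relation $g\equiv0$ is equivalent to $g\in\theta H^2$.

If $N_x=[U(\mu),N]+F$, then
\be\label{wr0}
\partial_x\tr(WN)=i(\zeta-\mu)\tr\big(W[\Lambda,N]\big)+\tr(WF).
\ee
Suppose that $N$ is bounded and $N^o,F\in\cH$. Then $N^d_x=[Q,N^o]$ is integrable, so $N^d$ has limits at $\pm\infty$. The integral of the left side of (\ref{wr0}) is then a constant multiple of $a(\zeta)$, and
\be\label{wr}
w_{[\Lambda,N]}\equiv\frac{i}{\zeta-\mu}\,w_F .
\ee
We now proceed in three steps.

\emph{Step 1: $w_F\in\theta H^2$ for every $F\in\mathcal S_{\max}$.} For a root function, apply (\ref{wr}) successively to $N_p,\dots,N_0$. This gives $w_{[\Lambda,N_l]}\equiv0$ for every $l$.

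Next let $F$ be a packet (\ref{packet}) with $c\in L^1\cap L^2$. Apply (\ref{wr0}) to $N=\Phi c\bar\Phi$, with $\mu=\xi$ and no source term. Divide by $i(\zeta-\xi)$, integrate over $|x|\le L$ and over $\xi$, and let $L\to\infty$. Dominated convergence gives
\[
w_F(\zeta)=a(\zeta)\int\frac{\tr\big[\Pi_0(Sc\bar S-c)\big](\xi)}{i(\zeta-\xi)}\,d\xi .
\]
The Cauchy integral of an $L^2$ function lies in $H^2$, so $w_F\in\theta H^2$. Since $\theta H^2$ is closed, the claim follows.

\emph{Step 2: some $F_0\in\cH$ has $w_{F_0}\notin\theta H^2$.} Suppose not. Let $F$ be a constant off-diagonal matrix of norm one times $\delta^{-1}\mathbf 1_{[x,x+\delta]}$. Then $w_F/\theta$ is in $H^2$ and its boundary values are bounded independently of $x$ and $\delta$. Hence $|w_F|\le C|\theta|$ in $\Cp$. Letting $\delta\to0$ gives $|W^o(x,\zeta)|\le C|\theta(\zeta)|$. Since
\[
W^d=a\Pi_0+\int_{-\infty}^x[Q,W^o]\,dy
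\]
and $|a|\le|\theta|$, the same bound holds for all of $W$.

By (J1) and compactness, $\Psi_2(0,\zeta)$ and $\bar\Phi_2(0,\zeta)$ have one-sided inverses that are bounded uniformly in $\Cp$. It follows that $|\adj\bar S_{22}|\le C|\theta|$. Taking determinants gives $|a|^{m-1}\le C|\theta|^m$. Thus $\theta^m$ divides $a^{m-1}$ in $H^\infty$, which means that $m\nu\le(m-1)\nu$. This contradicts $\nu\ne0$.

\emph{Step 3: the codimension is infinite.} For $\mu\in\Cp$ with $a(\mu)\ne0$, let $F_\mu=[\Lambda,M_{F_0}(\cdot,\mu)]$. By (G2) and (\ref{wr}), $F_\mu\in\cH$ and
\[
w_{F_\mu}\equiv\frac{i}{\zeta-\mu}\,w_{F_0}.
\]
A nontrivial finite combination of the functions $(\zeta-\mu)^{-1}$ is a nonzero rational function, and $w_{F_0}\not\equiv0$. By Step 1, the $F_\mu$ are linearly independent modulo $\mathcal S_{\max}$.

Together with Theorem 1 and (\ref{trace}), this gives our main result.

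\medskip\noindent\textbf{Theorem 2.} \emph{Let $q\in L^1$. The squared eigenfunctions are complete if and only if $a$ has no singular inner factor. If such a factor is present, even $\mathcal S_{\max}$ has infinite codimension in $\cH$. For $q\in L^1\cap L^2$, completeness is equivalent to (\ref{trace}) holding with its last term omitted.}

\subsection{Stability of the expansion}

We call the expansion \emph{stable} if there are a constant $C$ and a compact operator $\mathcal K$ on $\cH$ such that
\be\label{stab}
\|F\|\le C\big(\|\mathcal BF\|_2+\|\mathcal B(F^\dagger)\|_2+\|\mathcal KF\|\big),\qquad F\in\cH .
\ee
The reverse inequality always holds, by (\ref{planch}). If $a$ has no real zero, (\ref{stab}) follows from Theorem 1, with $\mathcal K$ the finite-rank residue part of (\ref{closure}).

Suppose instead that $a(\xi_0)=0$. Choose a nonzero column $v$ and a nonzero row $v'$ with $S_{11}(\xi_0)v=0$ and $v'\bar S_{22}(\xi_0)=0$. Let $c$ be the matrix whose only nonzero block is $c_{12}=vv'$. Then $c'=S(\xi_0)c\bar S(\xi_0)$ has only a $(2,1)$ block.

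Take a smooth function $b$ supported in $(1,2)$ with $\|b\|_2=1$, put $b_k(x)=k^{-1/2}b(x/k)$, and define
\be\label{Fk}
F_k=e^{-i\xi_0\Lambda x}\big[b_k(-x)\,c-b_k(x)\,c'\big]e^{i\xi_0\Lambda x}.
\ee
These functions have a constant nonzero norm and tend weakly to zero. Apply (\ref{far}) to each half-line, using $\Psi=\Phi\bar S$ on the left one. We find, with an error that tends to zero in $L^2(d\xi)$,
\[
\int\bar\Psi F_k\Psi\,dx=g_k(\xi)\big[S(\xi)c\bar S(\xi)-c'\big]+o(1),\qquad
g_k=\int b_k(x)e^{-2i(\xi-\xi_0)x}dx .
\]
The function $|g_k|^2$ has integral $\pi$ and concentrates at $\xi_0$, where the continuous bracket vanishes. So the left side tends to zero in $L^2$. Its off-diagonal blocks are $\mathcal BF_k$ and the Hermitian conjugate of $\mathcal B(F_k^\dagger)$. Since also $\mathcal KF_k\to0$, the inequality (\ref{stab}) fails.

\medskip\noindent\textbf{Theorem 3.} \emph{For $q\in L^1$, the expansion is stable if and only if $a$ has no real zero.}

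\subsection{Reduction to the Sasa-Satsuma equation}\label{sec:SS}

Let $q=(u,u^*)^T$. Following \cite{YK}, write $\phi_k,\psi_k$ for the columns of $\Phi,\Psi$, and $\bar\phi_k,\bar\psi_k$ for the rows of their inverses. A second index denotes a component. The entries of $S$ and $\bar S$ are $s_{ij}$ and $\bar s_{ij}$. The squared eigenfunctions and their adjoints found in \cite{YK} are
\[
Z_1=\begin{bmatrix}\phi_{31}\bar\phi_{13}+\phi_{33}\bar\phi_{12}\\ \phi_{32}\bar\phi_{13}+\phi_{33}\bar\phi_{11}\end{bmatrix},\qquad
Z_2=\begin{bmatrix}\phi_{11}\bar\phi_{33}+\phi_{13}\bar\phi_{32}\\ \phi_{12}\bar\phi_{33}+\phi_{13}\bar\phi_{31}\end{bmatrix},
\]
\[
\Omega_1=\begin{bmatrix}\bar\psi_{31}\varphi_3-\bar\psi_{33}\varphi_2\\ \bar\psi_{32}\varphi_3-\bar\psi_{33}\varphi_1\end{bmatrix},\qquad
\Omega_2=\begin{bmatrix}\psi_{32}\bar\varphi_3-\psi_{33}\bar\varphi_1\\ \psi_{31}\bar\varphi_3-\psi_{33}\bar\varphi_2\end{bmatrix},
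\]
where $\varphi=\bar s_{22}\psi_1-\bar s_{21}\psi_2$ and $\bar\varphi=s_{22}\bar\psi_1-s_{12}\bar\psi_2$.

Let $\sigma$ be the permutation matrix that exchanges the first two coordinates, and put
\[
\tau X=-\sigma X^T\sigma,\qquad \iota X=\sigma X^*\sigma .
\]
These commuting involutions preserve commutators and fix $Q$. They satisfy $\tau\Lambda=-\Lambda$, $\iota\Lambda=\Lambda$ and $X^\dagger=-\tau\iota X$. Consequently
\be\label{sym}
\Phi(\zeta)=\sigma\bar\Phi^T(-\zeta)\sigma=\sigma\Phi^*(-\zeta^*)\sigma
\ee
wherever the entries are defined, and the same holds for $\Psi$ and $S$.

The subspace $\cH_{\rm SS}=\{F\in\cH:\tau F=F\}$ consists of the matrices with $F_{13}=-F_{32}=f_1$ and $F_{23}=-F_{31}=f_2$. We identify such a matrix with $\mathbf f=(f_1,f_2)^T\in L^2(\R;\mathbb C^2)$. A physical perturbation has $\mathbf f=(\delta u,\delta u^*)^T$. The orthogonal projection onto $\cH_{\rm SS}$ is $P=(1+\tau)/2$, and
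\[
P[\Lambda,N]=(N_{13}+N_{32},\;N_{23}+N_{31})^T .
\]
Together with (\ref{sym}), this gives
\[
P[\Lambda,\phi_1\bar\phi_3](\zeta)=Z_2(\zeta),\qquad P[\Lambda,\phi_2\bar\phi_3](\zeta)=Z_1(-\zeta).
\]
For $F\in\cH_{\rm SS}$, the two entries of $r_F$ are $-a^{-2}\int\bar\varphi F\psi_3\,dx$ and $-a^{-2}\int\bar\varphi'F\psi_3\,dx$. Here $\bar\varphi'=s_{11}\bar\psi_2-s_{21}\bar\psi_1$, which equals $\varphi^T(-\zeta)\sigma$ by (\ref{sym}). Multiplying out, we find $P[\Lambda,K_F]=\mathbf k$, where
\be\label{kSS}
\mathbf k(x,\zeta)=\frac1{\bar s_{33}^2(\zeta)}\Big[Z_2(x,\zeta)\int\Omega_2^T(y,\zeta)\mathbf f(y)\,dy+Z_1(x,-\zeta)\int\Omega_1^T(y,-\zeta)\mathbf f(y)\,dy\Big].
\ee

We now carry Theorems 1--3 over to $\cH_{\rm SS}$. By (\ref{sym}), $K_{\iota F}(-\zeta^*)=\iota K_F(\zeta)$ and $\omega_\epsilon(-\zeta^*)=\omega_\epsilon^*(\zeta)$. Thus $T_\epsilon$ commutes with $\iota$, and $(T_\epsilon F^\dagger)^\dagger=\tau T_\epsilon\tau F$. For $F\in\cH_{\rm SS}$, the bracket in (\ref{closure}) is therefore $2PT_\epsilon F=\mathcal I_\epsilon\{\mathbf k\}$.

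Next suppose that $\theta\ne1$. The map $\tau$ sends packets to packets, and root functions at $\mu$ to root functions at $-\mu$. Hence $P\mathcal S_{\max}\subset\mathcal S_{\max}$. In Step 2 of Sec.~\ref{sec:fail}, we may split $F_0$ into its two parts and assume that $\tau F_0=\pm F_0$. Put $N=M_{F_0}(\cdot,\mu)$. Then $\tau N$ solves (\ref{inhom}) at $-\mu$ with source $\pm F_0$, and $2PF_\mu=[\Lambda,N]-[\Lambda,\tau N]$. So (\ref{wr}) gives
\[
w_{PF_\mu}\equiv\frac i2\Big(\frac1{\zeta-\mu}\mp\frac1{\zeta+\mu}\Big)w_{F_0}.
\]
These rational factors are linearly independent for distinct $\mu\in\Cp$. Thus the functions $PF_\mu\in\cH_{\rm SS}$ are linearly independent modulo $\mathcal S_{\max}$.

Finally, at each $x$ the matrix (\ref{Fk}) occupies only one off-diagonal block, and $\tau$ exchanges the two blocks. Hence $\|PF_k\|=\|F_k\|/\sqrt2$. By (\ref{sym}), $\int\bar\Psi(\tau F_k)\Psi\,dx$ at $\xi$ is the image under $\tau$ of $\int\bar\Psi F_k\Psi\,dx$ at $-\xi$. So $PF_k$ also violates (\ref{stab}). We have proved the following.

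\medskip\noindent\textbf{Theorem 4.} \emph{Let $u\in L^1(\R)$.}

\emph{(i) If $\bar s_{33}$ has no singular inner factor, then for every $\mathbf f\in L^2(\R;\mathbb C^2)$,}
\be\label{SSclosure}
\mathbf f=\lim_{\epsilon\to0}\Big[-\frac1\pi\int_{-\infty}^\infty\omega_\epsilon(\xi)\,\mathbf k(x,\xi)\,d\xi+2i\sum_{\operatorname{Im}\zeta_j>\epsilon}\Res_{\zeta=\zeta_j}\omega_\epsilon(\zeta)\,\mathbf k(x,\zeta)\Big]\quad\text{in }L^2 .
\ee
\emph{The bracket is defined by (\ref{kSS}) for compactly supported $\mathbf f$, and by continuity otherwise.}

\emph{(ii) If $\bar s_{33}$ has a singular inner factor, then the closure of $P\mathcal S_{\max}$ has infinite codimension in $L^2(\R;\mathbb C^2)$. This space contains all wave packets of $Z_1$ and $Z_2$ and the projections of all root functions.}

\emph{(iii) An inequality (\ref{stab}) holds on $\cH_{\rm SS}$ if and only if $\bar s_{33}$ has no real zero.}

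\medskip
When there is no real zero and all eigenvalues are simple, take $\omega_\epsilon=1$ in (\ref{SSclosure}) and replace $\zeta$ by $-\zeta$ in the second term of (\ref{kSS}). This recovers the closure relation of \cite{YK}.

\section{Decay of the potential and an incomplete example}\label{sec:decay}

We now determine which rates of decay exclude a singular inner factor.

\subsection{A sufficient condition}

Suppose that $\int e^{c\sqrt{|x|}}|q|\,dx<\infty$ for some $c>0$. Iterating (\ref{volt}) gives
\[
S_{11}=I_n+\sum_{l\ge1}(-1)^l\int_{y_1<\dots<y_{2l}}e^{2i\zeta s}\,q(y_{2l})q^\dagger(y_{2l-1})\cdots q^\dagger(y_1)\,dy,
\]
where $s=\sum_j(y_{2j}-y_{2j-1})$ lies between $0$ and $|y_1|+|y_{2l}|$. Since $s^k\le(2k)!\,c^{-2k}e^{c\sqrt s}$, we get $|\partial_\zeta^kS_{11}|\le C^{k+1}(k!)^2$ for $\operatorname{Im}\zeta\ge0$. By Leibniz's rule, $a$ satisfies a bound of the same form.

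If $a$ had a real zero $\xi_0$ of infinite order, Taylor's formula would give $|a(\xi)|\le C^{k+1}k!\,|\xi-\xi_0|^k$ for all $k$. Optimizing in $k$ gives $|a(\xi)|\le C'e^{-c'/|\xi-\xi_0|}$, which contradicts the local integrability of $\log|a|$. Hence the real zeros have finite order and are finite in number, and $\nu$ consists of atoms at these zeros. An atom at $\xi_0$ would force $|a(\xi_0+i\eta)|\le e^{-\nu(\{\xi_0\})/\eta}$, which is impossible at a zero of finite order. Thus $\theta=1$.

\subsection{The example}

We glue together two half-line potentials for the scalar problem $n=m=1$. We use the following classical result \cite[Part I, Ch.~II]{FT}.

\emph{Every Schwartz function $r(\xi)$ equals $\bar s_{12}/\bar s_{22}$ for exactly one Schwartz potential $p$ whose coefficient $a$ has no zero in $\operatorname{Im}\zeta\ge0$. For this potential $|a|^{-2}=1+|r|^2$ on $\R$. The value $p(x)$ is recovered from either Marchenko equation. The left one involves only $\Gamma^-(s)=\pi^{-1}\int re^{-2i\xi s}d\xi$ for $s\le x$. The right one involves only $\Gamma^+(s)=\pi^{-1}\int(s_{21}/s_{11})e^{2i\xi s}d\xi$ for $s\ge x$.}

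In particular, $p$ vanishes for $x<0$ if $\Gamma^-$ does. The Neumann series of the right equation gives
\be\label{march}
|p(x)|\le2\sup_{s\ge x}|\Gamma^+(s)|\qquad\text{for large }x .
\ee
By uniqueness, $p$ is real if $r(-\xi)=r^*(\xi)$.

Given $0<\beta<1/2$, choose $\beta'$ and $\gamma$ with $\beta<\beta'<\gamma/2<1/2$. With $z=-i\zeta$ and principal branches, define
\be
h=e^{1-\sqrt{1+z}},\qquad f=\exp\big[-h^2(z^{-1}+z^{-\gamma})\big],\qquad r_1=h,\qquad r_2=\frac{1-f}{h}.
\ee
Then $1-r_1r_2=f$. Consider the region
\[
D=\{z:\ \operatorname{Re}z\ge-\delta\min(|\operatorname{Im}z|,1)^{2-\gamma}\},
\]
with $\delta>0$ small. In $D$ we have $\operatorname{Re}z^{-1}\ge-\delta|z|^{-\gamma}$ and $\operatorname{Re}z^{-\gamma}\ge2\delta|z|^{-\gamma}$. Also, $\log f=-z^{-1}-z^{-\gamma}+O(1)$ near $z=0$. Therefore, for $z\in D$,
\be\label{fb}
|f|\le Ce^{-\delta|z|^{-\gamma}}\quad(|z|\le2),\qquad |r_1|+|r_2|\le Ce^{-|z|^{1/2}/2}\quad(|z|\ge1).
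\ee
Differentiation introduces only powers of $z$. Hence $r_1$ and $r_2$ belong to $H^\infty$ and are Schwartz functions of $\xi$, with $r_j(-\xi)=r_j^*(\xi)$. Their transforms $\Gamma_j^-$ vanish for $s<0$. They thus define real Schwartz potentials $p_1,p_2$, supported in $x\ge0$, with zero-free coefficients $a_1,a_2$.

To estimate $\Gamma_j^-(s)$ for $s>1$, move the contour to $\partial D$, and put $y=\operatorname{Im}z$. The part $|y|\ge1$ contributes $O(e^{-2\delta s})$. On the remaining arc write $r_2=h^{-1}-fh^{-1}$. For the terms $h^{\pm1}$, the arc can be replaced by the segment $\operatorname{Re}z=-\delta$, with the same estimate. For $fh^{-1}$, (\ref{fb}) bounds the integrand by
\[
C\exp\big(-2\delta s|y|^{2-\gamma}-c|y|^{-\gamma}\big)\le C\exp(-c's^{\gamma/2}),
\]
as one sees by treating $|y|\le s^{-1/2}$ and $|y|\ge s^{-1/2}$ separately.

It follows that $r_j$ belongs to the Banach algebra of functions
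\[
c_0+\int e^{2i\xi s}\Gamma(s)\,ds,\qquad \int e^{|s|^{\beta'}}|\Gamma(s)|\,ds<\infty .
\]
The maximal ideal space of this algebra is $\R\cup\{\infty\}$ \cite{GRS}, so the algebra contains $\log(1+|r_j|^2)$. The function $-\log a_j$ is the part of this logarithm with $s>0$. Hence $a_j^{\pm1}$ and $s_{21}/s_{11}=r_j^*a_j^*/a_j$ also belong to the algebra. Since $\Gamma_j^+$ is a Schwartz function,
\[
\sup_{s\ge x}|\Gamma_j^+(s)|^2\le2\|(\Gamma_j^+)'\|_\infty\int_x^\infty|\Gamma_j^+|\,ds\le Ce^{-x^{\beta'}} .
\]
By (\ref{march}), $|p_j(x)|\le Ce^{-x^\beta}$ for $x\ge0$.

Now put $p(x)=p_1(-x)+p_2(x)$, which is a real Schwartz function. The solution $\Psi_2(0,\zeta)$ depends only on $p_2$. For the potential $p_2$ we have $\Phi(0)=I$, so $\Psi_2(0,\zeta)=a_2(r_2,1)^T$. Reflecting $x$ and exchanging the two components gives $\Phi_1(0,\zeta)=a_1(1,r_1)^T$. Therefore
\be
a=\det[\Phi_1,\Psi_2]=a_1a_2(1-r_1r_2)=a_1a_2f .
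\ee
This function has no zero in $\Cp$, and its only real zero is $\xi=0$. The product $e^{1/z}f$ is bounded for $\operatorname{Re}z>0$. So $a$ is divisible by the singular inner function $e^{-1/z}=e^{-i/\zeta}$.

Finally take $u=p/\sqrt2$. A constant rotation of the first two coordinates turns $q=(u,u)^T$ into $(p,0)^T$ and leaves $\bar s_{33}$ unchanged. Thus $\bar s_{33}=a_1a_2f$. In view of Theorem 4, we have proved the following.

\medskip\noindent\textbf{Theorem 5.} \emph{The closure relation (\ref{SSclosure}) holds whenever $\int e^{c\sqrt{|x|}}|u|\,dx<\infty$ for some $c>0$. For every $0<\beta<1/2$, there is a real Schwartz potential $u=O(e^{-|x|^\beta})$, with no eigenvalues and exactly one spectral singularity, whose squared eigenfunctions span a closed subspace of infinite codimension in $L^2$.}

\section{Summary and discussion}

In this paper, completeness of the squared eigenfunctions of the Sasa-Satsuma equation was characterized for all integrable potentials. Multiple eigenvalues, infinitely many eigenvalues and spectral singularities are all compatible with completeness, and (\ref{SSclosure}) covers them in one formula. Spectral singularities destroy the stability of the expansion. Only a singular inner factor destroys completeness. The reason is that along any combination of squared eigenfunctions the variation $\delta a$ is divisible by that factor, whereas along a general perturbation it is not.

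Only the spectral operator was used. The results therefore apply to the whole Sasa-Satsuma hierarchy. Since $a$ is conserved, a Schwartz solution stays in the same one of the three cases for all time. Multiplying $Z_1$ and $Z_2$ by $e^{8i\zeta^3t}$ and $e^{-8i\zeta^3t}$ gives solutions of the linearized equation, as shown in \cite{YK}.

When $\theta\ne1$ we have exhibited infinitely many missing directions, but we have not constructed a complete system of additional states. We have also not treated potentials outside $L^1$.

\section*{Appendix: The Manakov and matrix NLS equations}

Theorems 1--3 do not use the Sasa-Satsuma symmetry. They apply as they stand to the focusing NLS equation ($n=m=1$), to the Manakov equations ($q=(u,v)^T$), and to the focusing matrix NLS equation $iq_t+q_{xx}+2qq^\dagger q=0$.

For the Manakov equations, let $K=K_{\delta Q}$, and let $K_{ij}$ be its entries. Since $\delta Q$ is anti-Hermitian, (\ref{closure}) reads
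\[
\delta u=\lim_{\epsilon\to0}\big(\mathcal I_\epsilon\{K_{13}\}+\mathcal I_\epsilon\{K_{31}\}^*\big),\qquad
\delta v=\lim_{\epsilon\to0}\big(\mathcal I_\epsilon\{K_{23}\}+\mathcal I_\epsilon\{K_{32}\}^*\big).
\]
This holds for all $L^2$ perturbations exactly when $\bar s_{33}$ has no singular inner factor.

The sufficient condition of Sec.~\ref{sec:decay} was proved for all $n$ and $m$. Placing the potential $p$ of that section in one entry of $q$, with zeros elsewhere, does not change $a$. So Theorem 5 also holds for all these equations, with (\ref{closure}) in place of (\ref{SSclosure}).

\end{document}
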